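\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\mdeg}{\operatorname{mdeg}}

\title[The relative canonical ideal without Petri's theorem]{The Relative Canonical Ideal of the Artin-Schreier-Kummer-Witt family, without Petri's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charalambous, Karagiannis and Kontogeorgis found quadrics that generate the relative canonical ideal of the Artin-Schreier-Kummer-Witt family of curves. We give a short elementary proof of their theorem, carried out directly over the base ring. Petri's theorem, initial ideals, dimension counts and the comparison of two fibres are replaced by division by the equation of the curve and an exchange argument for lattice points. The proof also determines exactly for which parameters the quadrics generate.
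\end{abstract}

\maketitle

\section{Introduction}

\subsection{The canonical ideal}
The polynomial relations among a basis of holomorphic differentials on a smooth projective curve form its \emph{canonical ideal}. Petri's theorem says that, for a non-hyperelliptic curve of genus $g\geq 3$ over an algebraically closed field, this ideal is generated by quadrics unless the curve is trigonal or a plane quintic; see \cite{SD}. The usual way to find explicit generators is therefore to write down quadrics, to count them, and to leave the higher degrees to Petri's theorem.

\subsection{Lifts of curves with automorphisms}
Sekiguchi, Oort and Suwa \cite{SOS} showed how Artin-Schreier covers in characteristic $p$ deform to Kummer covers in characteristic $0$. For a cover of the line with one branch point and conductor $m$, Bertin and M\'ezard \cite{BM} wrote down an explicit family $\cX$ of this kind over a ring $R$ of mixed characteristic. Karanikolopoulos and Kontogeorgis \cite{KK} found a basis of its relative differentials.

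The main theorem of Charalambous, Karagiannis and Kontogeorgis \cite{CKK} is that the ideal $I_\cX$ of relations among these differentials is generated by two explicit sets of quadrics, $G_1$ and $G_2$. Their proof introduces a term order, bounds the number of standard quadratic monomials by $3(g-1)$, applies Petri's theorem to the special and the generic fibre, and returns to $R$ by a Nakayama-type criterion. The same counting method is used for Harbater-Katz-Gabber curves in \cite{KT}.

\subsection{Curves on toric surfaces}
The work closest to ours is that of Castryck and Cools \cite{CC}, on smooth curves in toric surfaces over an algebraically closed field. They describe the canonical ideal by binomials and by monomial multiples of the equation of the curve, the multipliers being indexed by interior lattice points of a polygon. We borrow this description. To prove that these forms generate, they compare the Hilbert function of the curve with an Ehrhart polynomial, bound the Clifford index, and apply Petri's theorem.

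Our contribution is a proof that needs none of these tools and works over $R$ itself. The count is replaced by the additivity of weighted degrees in a polynomial ring. Petri's theorem is replaced by two short arguments on lattice points, Proposition \ref{exchange} and Lemma \ref{sums}(ii). From the literature we take only the equation of $\cX$ and the basis of differentials, which are needed to state the theorem. Known facts on polygons are credited where they occur, and are proved there.

\subsection{Outline}
Section \ref{sec:family} recalls $\cX$, $G_1$ and $G_2$, and changes coordinates so that the basis of differentials is indexed by the interior lattice points of a right triangle. Section \ref{sec:index} studies this index set. Section \ref{sec:main} contains the main result, Theorem \ref{main}:
\[
I_\cX=\langle G_1\cup G_2\rangle\quad\text{if and only if}\quad \min(p,m)\neq 3\ \text{ and }\ (p,m)\neq(5,4).
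\]
The closed fibre $X^p-X=x^{-m}$ has maps of degrees $p$ and $m$ to the line, and it is a plane quintic when $(p,m)=(5,4)$. The hypotheses of Petri's theorem, on which \cite{CKK} relies, thus force $\min(p,m)\geq4$ and $(p,m)\neq(5,4)$. So Theorem \ref{main} contains the theorem of \cite{CKK} in full.

\section{The canonical map of the relative curve}\label{sec:family}

\subsection{The family and the quadrics}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $\zeta$ be a primitive $p$-th root of unity over the Witt ring $W(k)$, and let $\lambda=\zeta-1$. Write $m=pq-\ell$ with $q\geq1$ and $1\leq\ell\leq p-1$. Put $d=q$ if $\ell=1$ and $d=q-1$ otherwise, and let
\[
R=W(k)[\zeta][[x_1,\ldots,x_d]],\qquad a(x)=x^q+x_1x^{q-1}+\cdots+x_dx^{q-d}.
\]
The ring $R$ is a domain; let $L$ be its field of fractions. The Bertin-M\'ezard family $\cX\to\operatorname{Spec}R$ \cite[Section 4.3]{BM} is a smooth family whose generic fibre is the degree $p$ cover of the $x$-line over $L$ given by
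\begin{equation}\label{model}
y^p=\lambda^px^\ell+a(x)^p,\qquad y=a(x)(\lambda X+1).
\end{equation}
By \cite{KK}, the $R$-module $H^0(\cX,\Omega_{\cX/R})$ has the basis
\begin{equation}\label{basis}
\frac{x^N\bigl(a(x)X\bigr)^{p-1-\mu}}{y^{p-1}}\,dx,\qquad 1\leq\mu\leq p-1,\quad \Bigl\lfloor\frac{\mu\ell}{p}\Bigr\rfloor\leq N\leq\mu q-2.
\end{equation}
Let $S=R[\{W_{N,\mu}\}]$ have one variable for each of these differentials. Sending each variable to its differential defines the canonical map
\[
\phi:S\longrightarrow\bigoplus_{n\geq0}H^0(\cX,\Omega_{\cX/R}^{\otimes n}).
\]
The \emph{relative canonical ideal} is the homogeneous ideal $I_\cX=\ker\phi$.

For a quadratic monomial put $\mdeg(W_{N,\mu}W_{N',\mu'})=(N+N',\mu+\mu')$. For $1\leq i\leq p-1$ define $\gamma_i$ and $c_{j,p-i}$ by
\[
\gamma_i=\lambda^{i-p}\binom pi,\qquad a(x)^{p-i}=\sum_{j=(p-i)(q-d)}^{(p-i)q}c_{j,p-i}\,x^j.
\]
Here $\gamma_i\in R$, because $p$ is a unit times $\lambda^{p-1}$. Sums over $i,j$ below run over these ranges.

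\begin{definition}[{\cite{CKK}}]\label{gens}
The set $G_1$ consists of the differences of two quadratic monomials with the same $\mdeg$. The set $G_2$ consists of the quadrics
\begin{equation}\label{quadric}
M-M'+\sum_{i,j}\gamma_i\,c_{j,p-i}\,M_{i,j},
\end{equation}
where $M,M',M_{i,j}$ are quadratic monomials with
\[
\mdeg M'=\mdeg M+(\ell,p),\qquad \mdeg M_{i,j}=\mdeg M+(j,p-i).
\]
\end{definition}

\subsection{A change of coordinates}
Put $t=1/x$, $v=a(x)X/x^q$ and $b(t)=t^qa(1/t)$, so that $y=x^q(b(t)+\lambda v)$. Dividing \eqref{model} by $\lambda^px^{pq}$ gives $F(t,v)=0$, where
\begin{equation}\label{F}
F=\frac{(b(t)+\lambda v)^p-b(t)^p}{\lambda^p}-t^m=v^p-t^m+\sum_{i,j}\gamma_i\,c_{j,p-i}\,t^{(p-i)q-j}v^i.
\end{equation}
We also use $t,v$ as indeterminates. For $z=(r,s)$ we write $\bt^z=t^rv^s$, and we call $z$ an \emph{exponent} of a polynomial if $\bt^z$ occurs in it with non-zero coefficient.

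Rename $W_{N,\mu}$ as $W_z$, where $z=(r,s)=(\mu q-1-N,\;p-\mu)$. The conditions $N\leq\mu q-2$ and $\mu\leq p-1$ become $r\geq1$ and $s\geq1$. The condition $\lfloor\mu\ell/p\rfloor\leq N$ means $\mu\ell<p(N+1)$, that is, $pr<m(p-s)$; with $r\geq 1$ this forces $\mu\geq1$. So the variables are indexed by
\[
A=\{(r,s)\in\Z^2:\ r\geq1,\ s\geq1,\ pr+ms<pm\}.
\]
Let $\psi:S\to R[t,v]$ be the $R$-algebra map with $\psi(W_z)=\bt^z$. Then $G_1$ consists of the differences of two quadratic monomials with the same image under $\psi$.

Finally, let $\Delta$ be the triangle with vertices $(0,0)$, $(0,p)$ and $(\max(m,pd),0)$. It contains all the points $(0,p)$, $(m,0)$ and $((p-i)q-j,\,i)$ that appear in \eqref{F}, since $0\leq(p-i)q-j\leq(p-i)d$.

\begin{lemma}\label{dictionary}
\leavevmode
\begin{enumerate}[(i)]
\item A homogeneous $f\in S$ lies in $I_\cX$ if and only if $F$ divides $\psi(f)$ in $R[t,v]$.
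\item Every element of $G_2$ is mapped by $\psi$ to $\bt^cF$ for some $c\in\Z_{\geq0}^2$. Conversely, if $c+(\Delta\cap\Z^2)\subseteq A+A$, then some element of $G_2$ is mapped to $\bt^cF$.
\item The set of interior lattice points of $\Delta$ is $A$. Every point of $A$ is also interior to the convex hull of the exponents of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The differential \eqref{basis} equals $\bt^z\omega$, with $\omega=x^{(p-1)q-1}v^{-1}y^{1-p}dx$. So $\phi(f)=\psi(f)\,\omega^{\otimes\deg f}$, which is zero exactly when $\psi(f)$ vanishes in the function field $L(x,y)=L(t,v)$. This field has degree $p$ over $L(t)$, and $F$ is monic of degree $p$ in $v$. Hence $\psi(f)$ vanishes there exactly when its remainder on division by $F$ in $R[t][v]$ is zero.

(ii) Define $c$ by requiring that $\psi(M)$ have exponent $c+(0,p)$. The conditions of Definition \ref{gens} then say precisely that $\psi(M')$ has exponent $c+(m,0)$ and that $\psi(M_{i,j})$ has exponent $c+((p-i)q-j,\,i)$. In particular $c\in\Z_{\geq0}^2$, and by \eqref{F} the quadric \eqref{quadric} maps to $\bt^cF$. If $c+(\Delta\cap\Z^2)\subseteq A+A$, then quadratic monomials with all these exponents exist.

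(iii) If $\ell\neq1$ then $pd<m$, and the first claim is the definition of $A$. If $\ell=1$ then $pd=pq=m+1$, and for integers $r,s\geq1$ the inequality $r<q(p-s)$ is equivalent to $r<q(p-s)-(p-s)/p=m(p-s)/p$. This proves the first claim. For the second, $(0,1)$, $(0,p)$ and $(m,0)$ are exponents of $F$, with coefficients $\gamma_1$, $1$ and $-1$. The interior of the triangle they span is given by $r>0$, $r+ms>m$ and $pr+ms<pm$, so it contains $A$.
\end{proof}

\section{The index set $A$}\label{sec:index}

\subsection{The binomial part of the canonical ideal}
Koelman \cite{Koe} proved that the toric ideal of a lattice polygon with at least four boundary lattice points is generated by quadrics. For our set $A$ there is a direct argument. Reducing a distance between two monomials is a standard device (see \cite{TA}); the point here is to choose the move as a median.

\begin{proposition}\label{exchange}
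If $f\in S$ is homogeneous and $\psi(f)=0$, then $f\in\langle G_1\rangle$.
\end{proposition}

\begin{proof}
It suffices to show that $W_{z_1}\cdots W_{z_n}\equiv W_{z'_1}\cdots W_{z'_n}$ modulo $\langle G_1\rangle$ whenever $\sum z_i=\sum z_i'$. Put $\delta_i=z_i-z_i'$. We use induction on $\sum\|\delta_i\|$, where $\|(r,s)\|=|r|+|s|$. We call $w(r,s)=pr+ms$ the \emph{weight}, and we compare vectors coordinatewise.

If all $\delta_i$ vanish, there is nothing to prove. Otherwise, since $\sum\delta_i=0$, we may renumber so that in some coordinate $\delta_1$ is positive and $\delta_2$ is negative. Let $e$ be the coordinatewise median of
\[
0,\qquad\delta_1,\qquad-\delta_2.
\]
Then $e\neq0$, and in each coordinate $e$ lies between any two of these three vectors. Interchanging the two monomials changes the sign of $e$, so we may assume $w(e)\geq0$.

In each coordinate, $z_1-e$ and $z_1'+e$ lie between $z_1$ and $z_1'$, while $z_2+e$ and $z_2'-e$ lie between $z_2$ and $z_2'$. So these four points have positive coordinates, and each belongs to $A$ as soon as its weight is at most that of a point of $A$. In particular $z_1-e$ and $z_2'-e$ belong to $A$.

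Since $e\neq0$ and $w(e)\geq0$, some coordinate of $e$ is positive. In that coordinate both $e\leq\delta_1$ and $e\leq-\delta_2$ hold. In the other coordinate at least one of the two holds. This leaves two cases.
\begin{itemize}
\item If $e\leq\delta_1$, then $z_1'+e\leq z_1$, so $z_1'+e\in A$. Replace $W_{z_1'}W_{z_2'}$ by $W_{z_1'+e}W_{z_2'-e}$.
\item If $e\leq-\delta_2$, then $z_2+e\leq z_2'$, so $z_2+e\in A$. Replace $W_{z_1}W_{z_2}$ by $W_{z_1-e}W_{z_2+e}$.
\end{itemize}
Either replacement is a congruence modulo $\langle G_1\rangle$. It turns $(\delta_1,\delta_2)$ into $(\delta_1-e,\delta_2+e)$, which lowers $\sum\|\delta_i\|$ by $2\|e\|$.
\end{proof}

\subsection{The convex hull of $A$}
Let $P$ be the convex hull of $A$, so that $P\cap\Z^2=A$. We call $(p,m)$ \emph{exceptional} if $\min(p,m)=3$ or $(p,m)=(5,4)$.

\begin{lemma}\label{shape}
If $\min(p,m)\leq2$, then $A$ lies on one of the lines $r=1$, $s=1$. Otherwise $P$ is two-dimensional, and it has an interior lattice point if and only if $(p,m)$ is not exceptional.
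\end{lemma}

\begin{proof}
We use only that $p$ and $m$ are distinct and coprime, so by symmetry we may assume $p<m$. On $A$ we have $1\leq s\leq p-1$, which settles the case $p\leq2$. For $p\geq3$ the set $A$ contains $(1,1)$, $(2,1)$ and $(1,2)$. There is no interior lattice point if $p=3$, as then $1\leq s\leq2$, nor if $(p,m)=(4,5)$, as then $r+s\leq4$.

In the remaining cases $p=4$ and $m\geq7$, or $5\leq p<m$. Then $(p-2)(m-3)>6$ and $(p-3)(m-1)>3$, which say that $(3,2)\in A$ and $(1,3)\in A$. The triangle with vertices $(2,1),(3,2),(1,3)$ has barycentre $(2,2)$.
\end{proof}

Call a lattice triangle \emph{empty} if its only lattice points are its vertices. Two sides of an empty triangle form a basis of $\Z^2$. Indeed, the parallelogram they span is the union of the triangle and a point reflection of it, so it too has no lattice points besides its vertices.

Both parts of the next lemma are known. The first is the normality of lattice polygons \cite{BGT}. The second is a case of the property called levelness; compare \cite{HKT}.

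\begin{lemma}\label{sums}
Let $Q$ be a two-dimensional convex lattice polygon, let $n\geq1$, and let $c$ be a lattice point of the dilate $nQ$.
\begin{enumerate}[(i)]
\item The point $c$ is a sum of $n$ lattice points of $Q$.
\item If $c$ is interior to $nQ$ and $Q$ has an interior lattice point, then one of the summands can be chosen interior to $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subdivide $Q$ into empty triangles, and let $u_0,u_1,u_2$ be the vertices of one that contains $c/n$. Then $c=\sum n_iu_i$ with $n_i\geq0$ and $\sum n_i=n$. The $n_i$ are integers, because $u_1-u_0$ and $u_2-u_0$ form a basis of $\Z^2$.

(ii) Fix an interior lattice point of $Q$. Together with some edge $E$ of $Q$ it spans a triangle $T$ containing $c/n$. By (i), $c$ is a sum of $n$ lattice points of $T$. They do not all lie on $E$, since $c/n\notin E$, and every point of $T\setminus E$ is interior to $Q$.
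\end{proof}

\section{Generators of the relative canonical ideal}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{main}
The equality $I_\cX=\langle G_1\cup G_2\rangle$ holds if and only if $(p,m)$ is not exceptional.
\end{theorem}

One more lemma is needed, to locate the quotient in a division by $F$. Its first part appears in \cite{CC}, and rests on a familiar property of the interior hull of a polygon; see \cite{HS}. Its second part is the product rule for Newton polygons, applied to one edge at a time.

\begin{lemma}\label{division}
Suppose that $P$ is two-dimensional, and let $n\geq2$.
\begin{enumerate}[(i)]
\item If $c$ is an interior lattice point of $(n-1)P$, then $c+(\Delta\cap\Z^2)\subseteq nP$.
\item If $h\in R[t,v]$ and all exponents of $hF$ lie in $nP$, then all exponents of $h$ are interior to $(n-1)P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polygon $P$ is cut out by one inequality $\eta\leq\beta$ for each edge, where $\eta:\Z^2\to\Z$ is linear and surjective and $\beta\in\Z$. Fix an edge, and let $u,u'\in A$ be consecutive lattice points on it.

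(i) We have $\eta(c)\leq(n-1)\beta-1$, so it suffices to show that $\eta(z)\leq\beta+1$ for $z\in\Delta\cap\Z^2$. Suppose $\eta(z)\geq\beta+2$. Then $u'-u$ and $z-u$ are not a basis of $\Z^2$, so the triangle $uu'z$ contains a further lattice point $z'$. It is not on the segment $uu'$, so $\eta(z')>\beta$. But $u$ and $u'$ are interior to $\Delta$ and $z'\neq z$, so $z'$ is interior to $\Delta$. By Lemma \ref{dictionary}(iii) we get $z'\in A$, a contradiction.

(ii) Assume $h\neq0$. Let $\deg_\eta$ denote the largest value of $\eta$ on the exponents of a non-zero polynomial. It is additive on products, because $R$ is a domain. By Lemma \ref{dictionary}(iii) we have $\deg_\eta F>\eta(u)=\beta$. Hence
\[
\deg_\eta h=\deg_\eta(hF)-\deg_\eta F<n\beta-\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dictionary}, $G_1\cup G_2\subseteq I_\cX$. Suppose that $(p,m)$ is not exceptional, and let $f\in I_\cX$ be homogeneous of degree $n$. Write
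\[
\psi(f)=hF,\qquad h=\sum_ch_c\,\bt^c\in R[t,v].
\]
If $n\leq1$, then $\psi(f)$ has degree less than $p$ in $v$, so $h=0$. If $\min(p,m)\leq2$, then $\psi(f)$ is homogeneous in $t$ alone or in $v$ alone, by Lemma \ref{shape}. No non-zero multiple of $F$ has this property, so again $h=0$. In both cases $f\in\langle G_1\rangle$ by Proposition \ref{exchange}.

We may therefore assume that $n\geq2$ and, by Lemma \ref{shape}, that $P$ has an interior lattice point. Let $c$ be an exponent of $h$. It is interior to $(n-1)P$ by Lemma \ref{division}(ii), so Lemma \ref{sums}(ii) gives
\[
c=c_0+z_1+\cdots+z_{n-2},\qquad z_i\in A,\quad c_0\text{ an interior lattice point of }P.
\]
By Lemmas \ref{division}(i) and \ref{sums}(i), $c_0+(\Delta\cap\Z^2)\subseteq 2P\cap\Z^2=A+A$. So Lemma \ref{dictionary}(ii) provides $g\in G_2$ with $\psi(g)=\bt^{c_0}F$. The form $f_c=W_{z_1}\cdots W_{z_{n-2}}\,g$ has degree $n$, lies in $\langle G_2\rangle$, and satisfies $\psi(f_c)=\bt^cF$. Thus $\psi$ kills $f-\sum_ch_cf_c$, and Proposition \ref{exchange} puts this difference in $\langle G_1\rangle$. Hence $f\in\langle G_1\cup G_2\rangle$.

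Now suppose that $(p,m)$ is exceptional, so that $P$ is two-dimensional with no interior lattice point. Then $G_2$ is empty, by Lemmas \ref{dictionary}(ii) and \ref{division}(ii). The sum $c$ of three non-collinear points of $A$ is interior to $3P$. By Lemmas \ref{division}(i) and \ref{sums}(i), $\bt^cF=\psi(f)$ for some quartic $f\in S$. This $f$ lies in $I_\cX$ but not in $\langle G_1\rangle$, since $\psi(f)\neq0$.
\end{proof}

\begin{remark}
The proof uses only one element of $G_2$ for each interior lattice point of $P$. The definition of $G_2$ in \cite[Section 7]{CKK} lists the condition on $\mdeg M_{i,j}$ also for $i=0$ and $i=p$, although these terms do not occur in \eqref{quadric}. The extra conditions concern the points $(r,0)$ with $0\leq r\leq pd$ and the point $(0,p)$, all of which lie in $\Delta$. So the quadrics used above satisfy them too, and Theorem \ref{main} holds whether or not they are imposed.
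\end{remark}

\end{document}
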